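# The power spectrum of geodesic divergences as a guaranteed detector of chaotic motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vozikis, Varvoglis and Tsiganis observed numerically that the power spectrum of the divergence of nearby trajectories consists of lines for ordered motion and is continuous for chaotic motion. We modify their method slightly and prove a finite-time guarantee for it, in analytic systems with any number of degrees of freedom. Suppose that a bounded trajectory stretches its deviation vector at a mean rate at least $\lambda$ during $N\ge C\lambda^{-2}$ steps. Then, apart from initial conditions of volume exponentially small in $N$, a power greater than $e^{-C/\lambda}$ remains when the $c\lambda^2N$ highest peaks are removed. No mixing, hyperbolicity or invariant measure is assumed. The form $e^{-C/\lambda}$ of the threshold is optimal, and on invariant regions we obtain the optimal decay rate of the exceptional volume, up to an arbitrarily small loss. Diophantine tori fall below the threshold after a time polynomial in $1/\lambda$. We also show that the normalized limit spectrum cannot determine the Lyapunov number.

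## 1. Introduction

The classical way to recognize a chaotic trajectory is to compute its Lyapunov Characteristic Number, or LCN (Benettin et al. 1976). Its slow convergence has led to many alternatives. Some follow deviation vectors, as do the Fast Lyapunov Indicator (Froeschlé et al. 1997), MEGNO (Cincotta & Simó 2000) and the alignment indices (Skokos et al. 2007). Others analyse a function of the co-ordinates, as do frequency map analysis (Laskar 1993), the 0–1 test (Gottwald & Melbourne 2009), weighted Birkhoff averages (Das & Yorke 2018) and adaptive filters (Ruth & Bindel 2024).

Vozikis et al. (2000, hereafter VVT) combined the two ideas in the Power Spectrum Of Divergences (PSOD). They sorted its peaks by amplitude and identified chaos by a high background. Their evidence was numerical. They left open the choice of the threshold, the role of the renormalization time in flows, and whether the frequency content can measure the LCN.

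The theory of spectral tests has since developed unevenly. Their behaviour on invariant tori is well understood. That they must respond to chaos has been proved mainly for infinite time, under assumptions of hyperbolicity or decay of correlations that are not available in the usual Hamiltonian models. Ruth & Bindel (2024) describe this converse as an open problem for the methods they consider. The PSOD has a further difficulty, since a chaotic system may stretch at a perfectly constant rate.

In the present paper we prove a finite-time converse for the PSOD. The only change needed is to measure the same deviation vector in several systems of units. The underlying reason is geometric: a curve that is stretched exponentially in a bounded region must fold, and a fold cannot escape all of these measurements.

Section 2 defines the method and states the main theorem. Section 3 proves it, examines its optimality and treats ordered trajectories. Section 4 compares it with earlier results, and Section 5 applies it to the systems studied by VVT. Our conclusions are given in Section 6.

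## 2. The method

We consider a trajectory and its deviation vector in $\mathbb R^m$,

$$x_{k+1}=F_k(x_k),\qquad v_{k+1}=DF_k(x_k)v_k,\qquad |v_0|=1 .$$

For a flow, $F_k$ advances the time by one renormalization interval $\Delta t$. Angles are lifted to the real line. We put $\chi_N=N^{-1}\ln|v_N|$, so that the LCN per step is $\chi=\lim\chi_N$.

We fix a closed set $K\subset\mathbb R^m$ and call a trajectory *admissible* if $x_0,\dots,x_N\in K$. Two hypotheses are made.

**(H1)** There are $0<\rho\le1$ and $L\ge2$ such that each $F_k$ extends holomorphically to the complex $\rho$-neighbourhood of $K$, with $\|DF_k\|\le L$ there. Moreover $|DF_k(x)v|\ge|v|/L$ for $x\in K$.

**(H2)** Two trajectories in $K$ that are at distance at most 1 at some time stay at distance at most $h(p)$ during the next $p$ steps, where $h(p)\ge1$ and $p^{-1}\ln h(p)\to0$.

If $K$ is bounded, (H2) is automatic and we take $h\equiv D=\max(1,\operatorname{diam}K)$.

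A distance in phase space depends on the units of the co-ordinates. We choose $m$ linearly independent weight vectors $a^{(1)},\dots,a^{(m)}\in(0,\infty)^m$ and define $\ell_k,q_k\in\mathbb R^m$ by

$$\ell_k^{(i)}=\tfrac12\ln\sum_{l=1}^m a^{(i)}_l v_{k,l}^2,\qquad q_k=\ell_{k+1}-\ell_k . \tag{1}$$

With $a^{(1)}=(1,\dots,1)$, the first component of $q_k$ is the series of VVT. The other components require no further integration.

Let $w$ be a continuous window on $[0,1]$ with

$$w_0(t):=e^{-1/(t(1-t))}\le w(t)\le1 .$$

This allows the rectangular and Hanning windows, as well as the window $w_0$ of weighted Birkhoff averaging. The sum of the $m$ power spectra is

$$P_j=\Big|\frac1N\sum_{k=0}^{N-1}w(k/N)\,q_k\,e^{2\pi ijk/N}\Big|^2,\qquad j=0,\dots,N-1 . \tag{2}$$

Our indicator is the *residual power* $R_N(\delta)$, the sum of the $P_j$ after the $\lfloor\delta N\rfloor$ largest have been deleted. It is the tail of the sorted spectrum of VVT. By Parseval's identity, it is also the mean square distance from $(w(k/N)q_k)$ to the sequences with at most $\delta N$ non-zero Fourier coefficients.

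**Theorem 1.** *Assume (H1) and (H2), and fix $0<\beta\le1$. There are $c,C>0$, depending only on $m,\rho,L,\beta$ and the weights, with the following property. Given $0<\lambda\le1$, choose a positive integer $p$ such that $h=h(p)$ satisfies*

$$\ln(4h)\le\beta\lambda p/8, \tag{3}$$

*and put $\delta=c\lambda/(hp)$. Let $N\ge1/\delta$, let $v_0$ be any unit vector, and let $B$ be a closed ball of diameter at most 1. Denote by $\mathcal M_N$ the set of admissible $x_0\in B$ with*

$$\chi_N\ge\lambda\qquad\text{and}\qquad R_N(\delta)\le e^{-Cp}.$$

*(a) We have $\operatorname{vol}\mathcal M_N\le\exp\big(-\rho\lambda N/(48h)\big)$.*

*(b) Suppose also that $K$ is bounded, $B\subset K$ and $F_k(K)\subset K$ for all $k$. Then, with $c$ and $C$ depending on $D$ as well,*

$$\operatorname{vol}\mathcal M_N\le e^{-(1-\beta)\lambda N}.$$

For bounded $K$ one may take $p$ of order $1/\lambda$. After renaming the constants, the theorem says that for $N\ge C\lambda^{-2}$

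$$\chi_N\ge\lambda\quad\Longrightarrow\quad R_N(c\lambda^2)>e^{-C/\lambda}, \tag{4}$$

outside a set of exponentially small volume.

A single prescribed norm would not suffice. The mapping $(r,\theta)\mapsto(r,2\theta)$ of the plane annulus $1\le r\le2$ satisfies (H1) and (H2), but its Euclidean series tends to the constant $\ln2$ on almost every trajectory. Nor can (H2) be dropped, as every series tends to a constant for a linear hyperbolic mapping of the 2-torus.

## 3. Evaluation of the method

Below, $c$ and $C$ denote positive constants that may change from line to line. The Lebesgue measure of $E\subset\mathbb R$ is written $|E|$.

### 3.1 Chaotic trajectories

We show that few initial conditions can produce any one growing series $\ell_k$, and that there are few series with small residual power. We begin with a form of the classical two-constants theorem (see Ransford 1995). For a compact interval $J$, let

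$$\Omega(J,r)=\{z\in\mathbb C:\operatorname{dist}(z,J)<r\}.$$

**Lemma 1.** *Let $0<\alpha,\zeta,\eta,\varepsilon<1$ and $\zeta|J|\le r\le|J|$. Suppose that a compact set $S\subset J$ carries a probability measure $\nu$ with $\nu(J')\le A(|J'|/|J|)^\alpha$ for all intervals $J'$. Let $f$ be holomorphic on $\Omega(J,r)$, with $|f|\le1$ there and $|f|\le\varepsilon$ on $S$. Then*

$$|f|\le\varepsilon^{b\eta}\ \text{ on }\Omega(J,(1-\eta)r),\qquad b=\frac{\alpha e^{-2/\zeta}}{6A}.$$

*Proof.* We may assume $|J|=1$ and $f\not\equiv0$. Let $G$ be the Green function of $\Omega=\Omega(J,r)$, and put $V(z)=\int G(z,s)\,d\nu(s)$. Since $G(z,s)\le\ln(3/|z-s|)$,

$$V(z)\le A\int_0^3(2t)^\alpha\frac{dt}t\le\frac{6A}\alpha .$$

The function $V$ is harmonic on $\Omega\setminus S$ and tends to zero at $\partial\Omega$. The minimum principle on $\Omega\setminus S$ therefore gives

$$-\ln|f|\ge\frac\alpha{6A}\,V\ln\frac1\varepsilon .$$

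Now let $s\in J$ and $z\in\Omega(J,(1-\eta)r)$. Move from $s$ along $J$ to the point nearest to $z$, and then radially to $z$. Comparison with discs of radius $r$ shows that the hyperbolic distance $d_\Omega(z,s)$ is at most $2/\zeta+\ln(2/\eta)$. Hence

$$G(z,s)=-\ln\tanh(d_\Omega/2)\ge2e^{-d_\Omega}\ge\eta e^{-2/\zeta}.$$

The same lower bound holds for $V(z)$, and the lemma follows. ∎

We treat both parts of Theorem 1 together. Put

$$\tau=\frac\rho{6h},\qquad\sigma=\frac{\beta\lambda}{32\ln L},\qquad n_0=\lceil\sigma N\rceil,\qquad n_1=N-n_0 .$$

Set $\kappa=\tau/4$ in case (a), $\kappa=1-\beta/4$ in case (b), and $\alpha=1-\kappa$. Note that (3) implies $p\ge1/\lambda$ and $h\le e^p$.

Parametrize a chord of $B$ parallel to $v_0$ by $x_0(s)=y+sv_0$, $s\in I_0$, where $|I_0|\le1$. Its images are curves $x_k(s)$ with $x_k'(s)=v_k(s)$.

**Lemma 2.** *There is a constant $C_0$ such that the following holds for $\varepsilon=e^{-C_0p}$. Let $E\subset I_0$ be a compact set of admissible parameters with $\chi_N\ge\lambda$, and suppose that*

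$$|\ell_k(s)-\ell_k(s')|\le\varepsilon\qquad(s,s'\in E,\ n_0\le k\le n_1). \tag{5}$$

*Then*

$$|E|\le\big[C\,h\,L^{4n_0}(4h)^{N/p}e^{-\lambda N}\big]^\kappa. \tag{6}$$

*Proof.* Assume $|E|>0$. Call $(k,J,r)$ *straight* if the composition defining $x_k(z)$ is holomorphic on $\Omega(J,r)$ and

$$|v_k(z)-v_k(s)|\le\tfrac12|v_k(s)|\qquad(z\in\Omega(J,r),\ s\in E\cap J).$$

This property passes to subintervals and to smaller $r$. By integration, it implies that the distance $d_k$ between the endpoints of the arc $x_k(J)$ satisfies

$$\tfrac12|J||v_k(s)|\le d_k\le\tfrac32|J||v_k(s)|\qquad(s\in E\cap J). \tag{7}$$

Call $I$ *ready at time $k$* if $(k,I,\tau|I|)$ is straight and $|I||v_k(s)|\le2/3$ on $E\cap I$.

We construct nested intervals and keep track of

$$\Phi(J)=|E\cap J|/|J|^\alpha .$$

Clearly $\Phi(J)\le|J|^\kappa$. If $J$ is cut into $H$ equal parts, one of them has $\Phi\ge H^{-\kappa}\Phi(J)$.

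*Step 1: the first interval.* Let $s\in E$. By (H1) and induction on the time, $x_{n_0}$ is holomorphic on $|z-s|<\rho L^{-n_0}$, with $|v_{n_0}|\le L^{n_0}$ there. Also $|v_{n_0}(s)|\ge L^{-n_0}$. Schwarz's lemma gives

$$|v_{n_0}(z)-v_{n_0}(s)|\le2\rho^{-1}L^{3n_0}|z-s|\,|v_{n_0}(s)| .$$

Cut $I_0$ into $H_0=\lceil8L^{3n_0}/\rho\rceil$ equal parts. Every part that meets $E$ is ready at time $n_0$, and one of them has $\Phi\ge H_0^{-\kappa}|E|$.

*Step 2: a subinterval on which $E$ is well spread.* Let $I$ be ready at time $k$, with $\Phi(I)>0$. Choose $J\subset I$ that maximizes $\Phi$. It exists because $\Phi$ is continuous and tends to zero with $|J|$. Its endpoints lie in $E$, since otherwise shortening it would increase $\Phi$. By maximality, the normalized Lebesgue measure $\nu$ on $E\cap J$ obeys

$$\nu(J')\le(|J'|/|J|)^\alpha\quad\text{for all intervals }J'. \tag{8}$$

In case (a) more is true. Let $J_1\subset J$ have length $\tau|J|$, and let $t_1,t_2$ be the relative lengths of the two remaining pieces of $J$. Since $t^\alpha\le\alpha t+\kappa\le t+\kappa$,

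$$\nu(J_1)\ge1-t_1^\alpha-t_2^\alpha\ge\tau-2\kappa=\tau/2 . \tag{9}$$

Thus every point of $J$ lies within $\tau|J|$ of $E\cap J$. Also, the normalized restriction of $\nu$ to $J_1$ gives an interval $J'\subset J_1$ a mass at most

$$2\tau^{-\kappa}(|J'|/|J_1|)^\alpha\le3(|J'|/|J_1|)^{1/2}.$$

Put $r_j=(1-j/(2p))\tau|J|$ for $0\le j\le p$. In both cases, for holomorphic $f$ and $j<p$,

$$|f|\le1\text{ on }\Omega(J,r_j),\ \ |f|\le\varepsilon\text{ on }E\cap J\quad\Longrightarrow\quad|f|\le\varepsilon^{b/(2p)}\text{ on }\Omega(J,r_{j+1}). \tag{10}$$

In case (a) this is Lemma 1 applied to every $J_1$, with exponent $1/2$, $\zeta=1/2$ and $A=3$. Then $b$ is an absolute constant. In case (b) it is Lemma 1 applied to $J$, using (8) and $\zeta=\tau/2$. Then $b$ depends only on $\beta$ and $\rho/D$.

*Step 3: the arc stays straight for $p$ steps.* We claim that $(k+j,J,r_j)$ is straight whenever $j\le p$ and $k+j\le n_1$. This holds for $j=0$.

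Readiness and (7) give $d_k\le1$. Since the endpoints of $J$ are admissible, (H2) gives $d_{k+j}\le h$. Hence, whenever $(k+j,J,r_j)$ is straight,

$$|J||v_{k+j}(s)|\le2h\qquad(s\in E\cap J). \tag{11}$$

Suppose that the claim holds for $j$, with $j<p$ and $k+j<n_1$. Then $|v_{k+j}|\le3h/|J|$ on the convex set $\Omega(J,r_j)$. Each $z$ in this set is at distance less than $2\tau|J|$ from a point $s\in J$ with $x_{k+j}(s)\in K$. This follows from (9) in case (a) and from the invariance of $K$ in case (b). Therefore

$$\operatorname{dist}(x_{k+j}(z),K)<6h\tau=\rho,$$

and $x_{k+j+1}$ is holomorphic on $\Omega(J,r_j)$.

Fix $s\in E\cap J$ and set

$$u(z)=\frac{v_{k+j+1}(z)}{|v_{k+j+1}(s)|},\qquad f_l(z)=u_l(z)^2-u_l(s)^2 .$$

By (H1), $|u|\le\frac32L^2$, so $|f_l|\le C$ on $\Omega(J,r_j)$. On $E\cap J$, condition (5) gives $|\sum_la_l^{(i)}f_l|\le C\varepsilon$ for every $i$. The weights are linearly independent, so $|f_l|\le C\varepsilon$ there. By (10), if $C_0$ is large enough,

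$$|f_l|\le Ce^{-bC_0/2}<\vartheta^2\ \text{ on }\Omega(J,r_{j+1}),\qquad\vartheta=\frac1{6\sqrt m}.$$

If $|u_l(s)|\le\vartheta$, this gives $|u_l(z)-u_l(s)|<3\vartheta$. If $|u_l(s)|>\vartheta$, the equality $|u_l(z)-u_l(s)|=\vartheta$ would force $|u_l(z)+u_l(s)|>\vartheta$, and so $|f_l(z)|>\vartheta^2$. Connectedness then gives $|u_l(z)-u_l(s)|<\vartheta$ throughout. Summing over $l$, we find $|u(z)-u(s)|\le1/2$, which proves the claim for $j+1$.

*Step 4: iteration.* If $k+p<n_1$, cut $J$ into $H=\lceil3h\rceil\le4h$ equal parts and keep one with $\Phi\ge H^{-\kappa}\Phi(J)$. By Step 3 and (11) it is ready at time $k+p$, and we return to Step 2.

After at most $N/p$ such cuts, Step 3 reaches the time $n_1$ with an interval $J$. On $E$ we have $|v_{n_1}|\ge L^{-n_0}e^{\lambda N}$, so (11) yields

$$\big(H_0(4h)^{N/p}\big)^{-\kappa}|E|\le\Phi(J)\le|J|^\kappa\le\big(2hL^{n_0}e^{-\lambda N}\big)^\kappa .$$

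This is (6). ∎

**Lemma 3.** *Let $0<\delta<1$, $\delta N\ge1$ and $\varepsilon_1=e^{-2/\sigma}\delta\varepsilon/8$. There is a list of at most*

$$\exp\big[C(p+\ln(1/\delta))\,\delta N\big] \tag{12}$$

*sequences with the following property. For every admissible trajectory with $R_N(\delta)\le\varepsilon_1^2$, the sequence $(\ell_k)_{n_0\le k\le n_1}$ is uniformly within $\varepsilon/2$ of a member of the list.*

*Proof.* By (H1), all $q_k$ lie in a fixed ball of $\mathbb R^m$. Record the positions of the $n=\lfloor\delta N\rfloor$ highest peaks, for which there are at most $(e/\delta)^{\delta N}$ choices. By Parseval's identity, their Fourier coefficients form a vector in a ball of bounded radius in $\mathbb R^{2mn}$. Record this vector to accuracy $\varepsilon_1$, for which there are at most $(C/\varepsilon_1)^{2mn}$ choices.

These data determine a sequence at mean square distance at most $2\varepsilon_1^2$ from $(w(k/N)q_k)$. For $n_0\le k<n_1$ we have $w(k/N)\ge e^{-2/\sigma}$. Divide by the window and project onto the fixed ball, which does not increase the error. By the Cauchy–Schwarz inequality, the resulting sequence $\tilde q_k$ satisfies

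$$\sum_{n_0\le k<n_1}|q_k-\tilde q_k|\le2\varepsilon_1e^{2/\sigma}N=\delta\varepsilon N/4 .$$

Thus $y_k=\ell_k-\sum_{n_0\le j<k}\tilde q_j$ has total variation at most $\delta\varepsilon N/4$.

Mark the time $n_0$. Then mark each first time at which $y_k$ differs by more than $\varepsilon/4$ from its last marked value. There are at most $\delta N$ further marks, so their positions can be chosen in at most $(e/\delta)^{\delta N}$ ways. Record the marked values on a lattice, to accuracy $\varepsilon/4$. The first has at most $(CN/\varepsilon)^m$ possibilities. Each later one has at most $(C/\varepsilon)^m$, because consecutive marked values differ by at most $C$.

The recorded data determine every $\ell_k$ to within $\varepsilon/2$. The bound (12) follows from $\ln(1/\varepsilon_1)\le Cp+\ln(1/\delta)$ and $\ln N\le\ln(1/\delta)+\delta N$. ∎

*Proof of Theorem 1.* Let $\delta=c\lambda/(hp)$. Then $\ln(1/\delta)\le3p+\ln(1/c)$, and in both cases $\kappa\ge\rho/(24h)$. For small enough $c$, the number (12) is therefore at most $e^{\beta\kappa\lambda N/8}$.

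In (6) we have $L^{4n_0}\le L^4e^{\beta\lambda N/8}$ and $(4h)^{N/p}\le e^{\beta\lambda N/8}$. Since $N/p\ge1/c$, also $ChL^4\le(4h)^{N/p}$ for small $c$. Each member of the list in Lemma 3 thus accounts, on a given chord, for a set of length at most $e^{-(1-3\beta/8)\kappa\lambda N}$.

Fix $c$, and then choose $C$ so that $e^{-Cp}\le\varepsilon_1^2$. Every chord parallel to $v_0$ meets $\mathcal M_N$ in length at most $e^{-(1-\beta/2)\kappa\lambda N}$. By Fubini's theorem the same number bounds $\operatorname{vol}\mathcal M_N$. Inserting the two values of $\kappa$ gives (a) and (b). ∎

### 3.2 Noise level

VVT observed that the background of a chaotic spectrum does not fall as the series is lengthened. We can now prove this. A *limit spectrum* is a weak limit point, as $N\to\infty$, of the measures on $\mathbb R/\mathbb Z$ that give mass $P_j$ to $j/N$. We write $P_{\rm ac}$ for the mass of its absolutely continuous part.

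**Corollary.** *Assume (H1) and (H2), and fix $v_0$. For almost every $x_0$ whose trajectory stays in $K$ and has LCN $\chi>0$, the following hold.*

*(i) Every limit spectrum has $P_{\rm ac}>0$. If $K$ is bounded, then*

$$P_{\rm ac}\ge e^{-C/\chi}. \tag{13}$$

*(ii) For almost every single weight vector $a$, the one series formed with $a$ has a limit spectrum with $P_{\rm ac}>0$.*

Part (ii) covers the unmodified PSOD, for almost every choice of units.

*Proof.* Apply Theorem 1(a) and the Borel–Cantelli lemma to countably many balls and to all rational $\lambda$. For almost every $x_0$ under consideration and each rational $\lambda<\min(\chi,1)$, we obtain $R_N(\delta)>e^{-Cp}$ for all large $N$.

All but an arbitrarily small amount of the singular part of a limit spectrum lies in a finite union $U$ of open arcs, of total length less than $\delta/2$. For large $N$, the set $U$ contains at most $\delta N$ of the points $j/N$. So $R_N(\delta)$ is at most the mass of the closed complement of $U$. It follows that

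$$P_{\rm ac}\ge\limsup R_N(\delta) \tag{14}$$

along the subsequence that defines the limit. This proves (i). For (13), let $\lambda\to\min(\chi,1)$ and use $\chi\le\ln L$.

Call $a$ *blind* at $x_0$ if the residual power of its series tends to zero for every $\delta>0$. If $m$ weight vectors are blind, deleting $\lfloor\delta N/m\rfloor$ peaks for each shows that their combined $R_N(\delta)$ tends to zero. For each independent $m$-tuple this happens only on a null set of the $x_0$ under consideration. Almost every $m$-tuple is independent. By Fubini's theorem, for almost every $x_0$ the $m$-th Cartesian power of the set of blind vectors is null, and hence so is that set. Now (14) gives (ii). ∎

The threshold in (4) is very low when $\lambda$ is small. We show that this cannot be avoided.

We use the following observation. If $q_k$ stays within $\epsilon$ of a periodic sequence, then for every $\delta>0$

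$$\limsup R_N(\delta)\le\epsilon^2 \tag{15}$$

as $N\to\infty$ through multiples of the period. Indeed, $w$ can be approximated in mean square by trigonometric polynomials, and the product of such a polynomial with the periodic sequence has a bounded number of non-zero Fourier coefficients.

**Proposition 1.** *Let $K=B$ be the disc of diameter 1 about the origin, with $\rho=1$ and $v_0=(1,0)$. For every $g>0$ there are $L$ and $c>0$ such that, for all large $n$, some $(4n+3)$-periodic sequence of entire area-preserving mappings satisfies (H1) and has the following property. Put $\lambda=\ln2/(4n+3)$. For every $\delta>0$ and all large multiples $N$ of the period, the admissible initial conditions with*

$$\chi_N\ge\lambda,\qquad R_N(\delta)\le e^{-c/\lambda}$$

*have area at least $c_ne^{-g\lambda N}$, where $c_n>0$ does not depend on $N$.*

Taking $g<1/48$, we see that Theorem 1(a) becomes false with any threshold $e^{-o(1/\lambda)}$, however small $\delta$ is chosen.

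*Proof.* We construct an almost affine horseshoe and then carry it out in many small steps.

Choose $2<\mu<2^{1+g}$ and $0<\gamma<1-2/\mu$. Put $X_0=(1+\gamma)/2$ and fix $Y_0>2/(\mu-2)$. With $\psi(X)=\operatorname{erf}(\sqrt nX)$, define

$$\begin{aligned}
S_1(X,Y)&=(X,Y)+(Y_0+2+X_0)\,\psi(X)\,(0,1),\\
S_2(X,Y)&=(X,Y)-X_0\,\psi(Y-X)\,(1,1),\\
T(X,Y)&=(\mu X,Y/\mu).
\end{aligned}$$

Let $Q=[-1,1]\times[-Y_0,Y_0]$. For $|X|\ge\gamma$, the function $\psi$ is $C^1$-close to $\operatorname{sign}X$, with error $O(e^{-cn})$. On the strips $Q\cap\{\pm X\ge\gamma\}$, the image under $S_1$ has $\pm(Y-X)\ge1$. Both shears are therefore $C^1$-close to translations, and $TS_2S_1$ is $C^1$-close to

$$(X,Y)\mapsto\big(\mu(X\mp X_0),\ (Y\pm(Y_0+2))/\mu\big),$$

with errors of the same order.

This affine mapping stretches each strip beyond both vertical sides of $Q$ and keeps it inside $|Y|<Y_0$. A cone of slopes $O(e^{-cn})$ about the horizontal is invariant. Every curve with such slopes that crosses $Q$ has two subarcs whose images cross $Q$. Hence the points that remain in the strips for $j$ iterations fill a fraction at least $(2/(\mu+o(1)))^j\ge2^{-gj}$ of $Q$.

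Choose $R_0$, independent of $n$, so that all the points $Z=(X,Y)$ involved have $|Z|\le R_0/2$. Pass to the co-ordinate $z=M^{-n}Z/R_0$, where $M>1$ will be fixed below. Each shear has the form $Z\mapsto Z+\varphi(\xi(Z))\,\mathbf e$, with $\xi$ linear and $\xi(\mathbf e)=0$. Let $A$ be the linear map that multiplies $\mathbf e$ by $1/M$ and its orthogonal direction by $M$. In the co-ordinate $z$ the shear equals $A^{-n}\tilde SA^n$, where

$$\tilde S(z)=z+M^{-2n}R_0^{-1}\varphi(R_0\xi(z))\,\mathbf e .$$

For complex $|z|\le3/2$ we have $|\varphi'(R_0\xi(z))|\le e^{Cn}$. We fix $M$ with $M^2\ge e^C$. Each shear then splits into $2n+1$ area-preserving steps that satisfy (H1) uniformly in $n$. Together with $T$ they form one period of length $4n+3$, and all intermediate points lie in $K$.

For both shears, $(1,0)$ has a non-zero component along the expanding direction of $A$, so that $|A^i(1,0)|\ge\|A^i\|/\sqrt2$ for $0\le i\le n$. The relative error $O(e^{-cn})$ of the deviation vector is therefore not amplified during the intermediate steps. Thus $q_k$ stays within $O(e^{-cn})$ of a periodic sequence, and the growth per period is $\mu+o(1)>2$. The proposition follows from (15), since $2^{-gj}=e^{-g\lambda N}$ for $N=(4n+3)j$. ∎

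The rate in Theorem 1(b) is also optimal, in the sense that $1-\beta$ cannot be replaced by a number greater than 1. Consider an area-preserving mapping with a saddle of exponent $\lambda_s\le1$ inside $B$, and take $v_0$ along its unstable direction. The argument above, with one strip, shows that the trajectories staying $N$ steps in a small box about the saddle have area at least $c\,e^{-(\lambda_s+o(1))N}$. Here $o(1)$ tends to zero with the size of the box. They have $\chi_N\ge\lambda_s-o(1)$, and $q_k$ is constant up to $o(1)$. By (15), they fall below any prescribed threshold if the box is small enough.

### 3.3 Ordered trajectories

**Theorem 2.** *Consider an analytic symplectic mapping, or an analytic autonomous Hamiltonian flow with any $\Delta t>0$. Let the trajectory lie on an analytic Lagrangian invariant torus of dimension $d=m/2$, on which the motion is analytically conjugate to a Diophantine rotation. Then $R_N(\delta)\to0$ for every $0<\delta\le1$. With the window $w_0$,*

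$$R_N(\delta)\le CN\exp\big[-c(\delta N)^{1/(d+2)}\big], \tag{16}$$

*where $c$ and $C$ depend on the trajectory and on $v_0$, but not on $N$ or $\delta$.*

*Proof.* We use the standard reducibility of such tori (de la Llave et al. 2005). Complete the tangent vectors of the parametrization to an analytic symplectic frame. The linearized motion fixes the first $d$ frame vectors, so it is a shear. The Diophantine condition allows this shear to be replaced by its mean through an analytic change of frame. For flows this is done in continuous time. Therefore

$$v_k=U(\theta_k)(u+ku'),\qquad\theta_k=\theta_0+k\omega,$$

with $U$ analytic and invertible.

If $u'=0$, then $\ell_k$ is an analytic function of $\theta_k$. Otherwise each $\ell_k^{(i)}-\ln k$ is an analytic function of $(\theta_k,1/k)$ for large $k$. In both cases, for large $k$,

$$q_k=\sum_{n\in\mathbb Z^d}b_n(1/k)\,e^{in\cdot\theta_k},\qquad|b_n|\le Ce^{-c|n|}, \tag{17}$$

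where the $b_n$ are holomorphic and obey this bound on a fixed disc about zero.

Thus $q_k$ is approximated in mean square by finite sums of exponentials. Each frequency can be written as $2\pi(j+s)/N$, with $j$ an integer and $0\le s\le1$. The functions $w(t)e^{2\pi ist}$ can be approximated in mean square by trigonometric polynomials, uniformly in $s$. This proves that $R_N(\delta)\to0$.

For (16), put $r=\lfloor c(\delta N)^{1/(d+2)}\rfloor\le N^{1/3}$. We may assume that $r\ge1$ and that $N$ is large. The times $k<\sqrt N$ and the modes $|n|>r$ carry total power at most $Ce^{-cr}$, and we discard them.

Let $\phi_n(t)=w_0(t)\,b_n(1/(Nt))$ for $t\ge N^{-1/2}$, continued by zero for $t\ge1$. For $t<1$ put $t_*=\min(t,1-t)$. On the disc $|z-t|\le t_*/2$ we have $|w_0(z)|\le e^{-2/(3t_*)}$. Cauchy's estimate gives

$$|\phi_n^{(r)}(t)|\le Ce^{-c|n|}\,r!\,(2/t_*)^re^{-2/(3t_*)}\le Ce^{-c|n|}(2r^2)^r .$$

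Now sum by parts $r$ times. The differences that straddle $k=\sqrt N$ are at most $Ce^{-c|n|}2^re^{-\sqrt N/2}$, which is less than $Ce^{-c|n|}N^{-r}$. Hence

$$\Big|\frac1N\sum_{k\ge\sqrt N}\phi_n(k/N)e^{ik\xi}\Big|\le Ce^{-c|n|}\Big(\frac{2r^2}{N|1-e^{i\xi}|}\Big)^r .$$

Take $\xi=n\cdot\omega+2\pi j/N$. For each $|n|\le r$, delete the $O(r^2)$ indices $j$ with $|1-e^{i\xi}|<4r^2/N$. In all, at most $Cr^{d+2}\le\delta N$ indices are deleted. Every other Fourier coefficient is at most $C2^{-r}$, which proves (16). ∎

Take $K$ bounded, $w=w_0$ and $\delta=c\lambda^2$. The bound (16) lies below $e^{-C/\lambda}$ once $N\ge C'\lambda^{-(d+4)}$. From then on, the threshold in (4) separates the torus from all but an exponentially small volume of the trajectories with $\chi_N\ge\lambda$.

### 3.4 A one-number indicator

When $P_{\rm ac}<1$, relation (13) reads

$$\chi\le\frac C{\ln(1/P_{\rm ac})}.$$

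The spectrum thus bounds the LCN from above. VVT asked whether its frequency content can give an indicator in one-to-one correspondence with the LCN. For the normalized limit spectrum, no such indicator is valid for all conservative systems.

**Proposition 2.** *There are two analytic area-preserving mappings of the 2-torus with different positive LCNs whose Euclidean series have, for almost every trajectory, proportional limit spectra with non-zero continuous parts.*

*Proof.* For $b=3,4$ let

$$A=\begin{pmatrix}b&1\\-1&0\end{pmatrix},\qquad\Psi(x,y)=(x,\,y+t\sin x),\qquad F=\Psi A\Psi^{-1}.$$

Let $e^\chi>1$ be the expanding eigenvalue of $A$, with eigenvector $(1,s)$. Take $v_0=(0,1)$ and $z=\Psi^{-1}(x_0)$. Then the Euclidean series is

$$q_k=\chi+\phi(A^{k+1}z)-\phi(A^kz)+o(1),\qquad\phi(x,y)=\tfrac12\ln\big[1+(s+t\cos x)^2\big].$$

All Fourier modes of $\phi$ lie on the first axis. No non-zero power of $A^{\mathsf T}$ preserves this axis, because the eigenvectors have irrational slope. So $\phi$ and $\phi\circ A^k$ are uncorrelated for $k\ne0$.

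By the ergodic theorem, the limit spectrum is, up to the factor $\int w^2$, a line of mass $\chi^2$ at zero together with the density

$$2V_t\,(1-\cos2\pi f),$$

where $V_t$ is the variance of $\phi$. This variance is continuous in $t$ and vanishes only at $t=0$. We can therefore choose $t$ for each $b$ so that $V_t/\chi^2$ has the same small positive value. The two spectra are then proportional, while the values of $\chi$ differ. ∎

The example also shows that a chaotic spectrum need not tend to white noise.

## 4. Comparison with other methods

### 4.1 Power spectra and the 0–1 test

The closest rigorous results are those of Melbourne & Gottwald (2008) and Gottwald & Melbourne (2009, 2016). For typical Hölder observables of systems modelled by suitable Young towers, they show that the limiting spectral density is bounded away from zero. That conclusion concerns individual frequencies and is in this respect stronger than ours. However, it requires the hyperbolic structure and refers to infinite time. Theorem 1 needs no such structure, concerns a prescribed series, and bounds the power, the time and the exceptional volume.

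Pesin's (1977) formula and the theorem of Rokhlin & Sinai (1961) give continuous spectrum for those observables of a chaotic conservative system that are not determined by its zero-entropy factor. They do not decide whether $q_k$ is such an observable, and for a linear hyperbolic mapping it is not.

### 4.2 Weighted averages and variational indicators

The convergence theorems of Das & Yorke (2018), Ruth & Bindel (2024) and Tong & Li (2026) concern ordered motion. Theorems 1 and 2 give guarantees on both sides for one indicator. The proof of Theorem 2 uses the smooth-window idea of that literature. Sander & Meiss (2024) found that shear limits weighted averages of $q_k$ to errors of order $1/N$. The residual power does not suffer from this, since the slowly varying term is deleted together with the peaks.

### 4.3 Entropy estimates

Subdividing a curve so that its images keep a controlled shape is the method of Yomdin (1987, 1991). For analytic maps it bounds the entropy hidden below a scale $\epsilon$ by $C\ln|\ln\epsilon|/|\ln\epsilon|$ (Burguet et al. 2015; Binyamini & Novikov 2019). Burguet (2020) used it to show that, at almost every point, positive exponents produce an empirical measure of positive entropy.

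These results separate trajectories by their positions. Lemma 2 separates them using only the lengths of one deviation vector. Its selection of an interval on which $E$ is well spread, a Frostman-type condition, is what gives the sharp form of the threshold.

## 5. Application to model systems and asteroidal motion

We check the hypotheses for the systems examined by VVT.

**Mappings.** Lift their 2-D and 4-D mappings to $K=\mathbb R^m$. The kicks are trigonometric polynomials, so (H1) holds. The actions change by a bounded amount per step, so $h(p)\le Cp^2$. Theorem 1(a) applies with $p$ of order $\lambda^{-1}\ln(2/\lambda)$.

**Hamiltonian systems.** For their quartic 2-D Hamiltonian, let $K$ be a sublevel set of the energy. For their 3-D Hamiltonian, let $K$ be the bounded component of a sublevel set below the escape energy. These sets are compact and invariant, and the time-$\Delta t$ map is holomorphic near them. Hence Theorem 1(b) applies, with volume measured in the full phase space. This holds for every $\Delta t>0$. The renormalization time affects the constants, but no value of it invalidates Theorem 1 or Theorem 2.

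**Asteroidal motion.** In the elliptic restricted three-body problem, take $\Delta t$ equal to the period of Jupiter. Let $K$ consist of the states whose trajectories, during the next period, stay in a fixed closed ball of phase space and keep at least a fixed positive distance from both primaries. This set is compact, and the period map is holomorphic near it. It need not be invariant, and Theorem 1(a) does not require this. Criterion (4) therefore holds for asteroids that avoid escape and close encounters during the integration, apart from an exponentially small volume.

## 6. Conclusions – Discussion

We have shown that the PSOD, summed over $m$ systems of units, has the following properties in analytic systems with bounded motion.

- Trajectories with $\chi_N\ge\lambda$ keep a power greater than $e^{-C/\lambda}$ outside their $c\lambda^2N$ highest peaks, apart from an exponentially small volume. The form of this threshold is optimal.
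- On an invariant region the exceptional volume is at most $e^{-(1-\beta)\lambda N}$, for any fixed $0<\beta\le1$. No rate above $\lambda$ is possible.
- With a smooth window, Diophantine tori fall below the same threshold after a time polynomial in $1/\lambda$.
- The continuous power bounds the LCN from above, although the normalized limit spectrum does not determine it.

These are worst-case guarantees for exact solutions of the variational equations. The constants have not been optimized, and for small $\lambda$ the threshold may lie below double precision. We have not proved that the PSOD responds before any exponential growth has occurred, as the experiments of VVT on sticky trajectories suggest it can. Trajectories with zero LCN that do not lie on the tori of Theorem 2 are not classified.
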